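# Ergodicity of the 2D Navier–Stokes equations with degenerate forcing: a proof by weak compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hairer and Mattingly on the unique ergodicity of the 2D Navier–Stokes equations driven by white noise on a few Fourier modes. We also recover their gradient estimate, and with it the asymptotic strong Feller property. The estimate is proved by contradiction. If it failed, a weak limit of gradients would be a nonzero random vector orthogonal to the range of the derivative of the solution with respect to the noise. That range is almost surely dense. The proof constructs no control and no coupling, and it uses neither the Malliavin matrix nor anticipating stochastic integrals.

## 1. Introduction

This article concerns the long-time statistics of an incompressible fluid on the two-dimensional torus,

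$$\partial_t u+(u\cdot\nabla)u=\nu\Delta u-\nabla p+\xi,\qquad \operatorname{div}u=0,$$

when the force $\xi$ is Gaussian, white in time, and supported on a fixed finite set of Fourier modes. At small viscosity, most of the potentially unstable directions feel the noise only through the nonlinearity. The question is whether the system nevertheless has a single statistical steady state.

Uniqueness was first proved when infinitely many modes are forced [FM95], then when all unstable modes are forced [KS00, EMS01, BKL01]. Galerkin truncations with few forced modes were treated in [EM01]. Hairer and Mattingly [HM06] settled the question for the full equation, under a condition on the forced modes that does not involve $\nu$. Their proof rests on a gradient estimate for the Markov semigroup, which is obtained in three steps. They take a quantitative bound on the Malliavin matrix from [MP06]. From a regularized inverse of this matrix they build a control that asymptotically cancels a perturbation of the initial condition. Finally they estimate the Skorokhod integral of this nonadapted control. The method was developed further in [HM08, HM11].

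Later work showed that qualitative nondegeneracy can replace the quantitative bound. Kuksin, Nersesyan and Shirikyan [KNS20] deduce mixing for bounded noises from almost sure approximate controllability of the linearized equation. Peng, Zhai and Zhang [PZZ24] start from almost sure nondegeneracy of the Malliavin matrix to treat jump noise. Closest to the present article is the "compact dense" mechanism of Lian, Liu and Lu [LLL26], together with the mixing criterion of Liu, Lu and Shi [LLS26], which follows work of Liu and Lu on the wave equation; see also [LiLL26]. In [LLL26, LLS26], compactness of the derivative in the initial condition and density of the range of the derivative in the noise yield finite-rank shifts of the Wiener path. These shifts are patched together, their cost is estimated, and they are assembled into a coupling. Liu and Xiang [LX26] obtain gradient estimates from weak observability inequalities, again through a control and its cost.

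We use the same two properties, compactness and dense range, but we never choose a control. If the gradient estimate fails, there are test functions that tend to zero uniformly while their gradients, evaluated at the solution, have a nonzero weak limit $G$. Gaussian integration by parts in *deterministic* directions shows that $G$ is orthogonal to a dense subspace, which is absurd. This argument is Theorem 3.1. It replaces the construction of the control, the bounds on its error and its cost, and every estimate on second derivatives of the flow. To our knowledge it is new. It is modelled on the proofs of Ehrling's lemma and of the closability of the Malliavin derivative [Nua06, §1.2].

The remaining ingredients are known in substance, and we prove them in the simple forms needed here. The moment bounds and the use of the origin as an accessible point come from [EM01, HM06], and the weighted gradient norm from [HM08]. Uniqueness is deduced from equicontinuity, as in the theory of the e-property [KPS10]. The proof of dense range is a pathwise version of the induction in [MP06], close to those in [KNS20, LLL26]. No result of these papers is assumed.

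Section 2 states the results. Section 3 proves an abstract criterion, and Section 4 verifies it for the Navier–Stokes equations. Section 5 comments on the method. The a priori estimates are proved in Appendix A.

## 2. Setup and main results

Let $\mathcal H$ be the space of real, mean-zero functions in $L^2(\mathbb T^2)$, where $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$. Its norm is $\|\cdot\|$, and $\|w\|_\sigma=\|(-\Delta)^{\sigma/2}w\|$ is the norm of $H^\sigma$. For $k\in\mathbb Z^2\setminus\{0\}$ put $e_k(y)=e^{ik\cdot y}$ and $k^\perp=(k_2,-k_1)$. For $k$ in a fixed half of the lattice, put $f_k(y)=\sin(k\cdot y)$ and $f_{-k}(y)=\cos(k\cdot y)$.

Fix $\nu>0$, a finite set $\mathcal Z_0=-\mathcal Z_0\subset\mathbb Z^2\setminus\{0\}$ with $m\ge1$ elements, and numbers $q_k>0$. The vorticity solves

$$dw=\nu\Delta w\,dt+B(\mathcal Kw,w)\,dt+Q\,dW,\qquad QW=\sum_{k\in\mathcal Z_0}q_kf_kW^k. \tag{2.1}$$

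Here $B(u,w)=-(u\cdot\nabla)w$, the Biot–Savart operator is given by $\mathcal Ke_k=-ik^\perp|k|^{-2}e_k$, and $W$ is a standard Brownian motion in $\mathbb R^m$. We write $\mathcal P_t$ for the Markov semigroup and set $\mathcal E_0=\operatorname{tr}QQ^*$. The following is [HM06, Theorem 2.1].

**Theorem 2.1.** *Assume that*

- **A1.** *the elements of $\mathcal Z_0$ do not all have the same Euclidean length;*
- **A2.** *$\mathcal Z_0$ generates the group $\mathbb Z^2$.*

*Then (2.1) has exactly one invariant probability measure on $\mathcal H$.*

The proof covers every $\mathcal Z_0$ once the state space is chosen correctly. Put $\tilde B(a,b)=B(\mathcal Ka,b)+B(\mathcal Kb,a)$. A direct computation gives

$$\tilde B(e_j,e_\ell)=c(j,\ell)\,e_{j+\ell},\qquad c(j,\ell)=\langle j^\perp,\ell\rangle\bigl(|\ell|^{-2}-|j|^{-2}\bigr). \tag{2.2}$$

For $j\in\mathcal Z_0$, call the step $\ell\to\ell+j$ *allowed* if $c(j,\ell)\ne0$, that is, if $j$ and $\ell$ are neither collinear nor of equal length. Let $\mathcal Z_\infty$ be the smallest set that contains $\mathcal Z_0$ and is closed under allowed steps. Let $\tilde{\mathcal H}$ be the closed span of $\{f_k:k\in\mathcal Z_\infty\}$.

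**Theorem 2.2.** *The space $\tilde{\mathcal H}$ is invariant under (2.1) and carries exactly one invariant probability measure. For all $\eta>0$ and $\theta\in(0,1)$ there is a constant $C$ such that*

$$\|\nabla\mathcal P_n\varphi(x)\|\le e^{\eta\|x\|^2}\bigl(C\|\varphi\|_\infty+\theta^n\|\nabla\varphi\|_\infty\bigr) \tag{2.3}$$

*for all $n\in\mathbb N$, all $x\in\tilde{\mathcal H}$, and all bounded $\varphi\in C^1(\tilde{\mathcal H})$ with bounded gradient.*

*Remark 2.3.* The bound (2.3) is that of [HM06, Proposition 4.3], and it gives the asymptotic strong Feller property [HM06, Theorem 4.1]. Indeed, take $\theta=1/4$ and $d_n(x,x')=1\wedge2^n\|x-x'\|$. A function $\varphi$ that is $1$-Lipschitz for $d_n$ and vanishes at $0$ is a pointwise limit of smooth cylindrical functions bounded by $1$, with gradients bounded by $2^n$. Hence $|\mathcal P_n\varphi(x)-\mathcal P_n\varphi(x')|\le(C+1)e^{\eta R^2}\|x-x'\|$ on the ball of radius $R$. By Kantorovich duality, the same bound holds for the $d_n$-Wasserstein distance between the transition probabilities, uniformly in $n$.

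## 3. An abstract ergodic result

### 3.1. Assumptions

In this section $\mathcal H$ is any separable real Hilbert space, and $\Omega=C_0([0,1],\mathbb R^m)$ carries the Wiener measure. Let $\Phi:\mathcal H\times\Omega\to\mathcal H$ be a $C^1$ map. We usually suppress the argument $W\in\Omega$, and we define the Markov operator

$$\mathcal P\varphi(x)=\mathbf E\,\varphi(\Phi(x)).$$

For $h\in L^2([0,1],\mathbb R^m)$, let $\mathcal D^h$ denote the derivative on $\Omega$ in the direction $\int_0^\cdot h(s)\,ds$. Define random operators $J(x)$ and $A(x)$ by

$$J(x)=D_x\Phi(x),\qquad A(x)h=\mathcal D^h\Phi(x).$$

Fix $\eta>0$ and set $V(x)=e^{\eta\|x\|^2}$. We make four assumptions.

- **H1 (moments).** There are $\kappa\in(0,1)$ and $C_0$ such that, for all $x$,
$$\bigl\|(1+\|J(x)\|+\|A(x)\|)\,V(\Phi(x))\bigr\|_{L^4(\Omega)}\le C_0V(x)^\kappa .$$
- **H2 (compactness).** If $x_n\rightharpoonup x$ and $\xi_n\rightharpoonup\xi$ weakly, then $J(x_n)\xi_n\to J(x)\xi$ and $A(x_n)h\to A(x)h$ in norm, for every $W$ and every $h$.
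- **H3 (dense range).** For each $x$, the range of $A(x)$ is almost surely dense in $\mathcal H$.
- **H4 (accessibility).** For each $x$ and each neighbourhood $U$ of $0$, there is $n$ with $\mathcal P^n(x,U)>0$.

Let $\mathcal C$ be the space of bounded $C^1$ functions $\varphi$ for which

$$[\varphi]:=\sup_x\frac{\|\nabla\varphi(x)\|}{V(x)}<\infty .$$

For $\varphi\in\mathcal C$, the random vector $J(x)^*\nabla\varphi(\Phi(x))$ is continuous in $x$. By H1 it is bounded in $L^4$, locally uniformly in $x$. Its expectation is therefore continuous, and integration along segments shows that this expectation is the gradient of $\mathcal P\varphi$. Thus $\mathcal P\varphi\in\mathcal C$, and

$$\langle\nabla\mathcal P\varphi(x),\xi\rangle=\mathbf E\langle\nabla\varphi(\Phi(x)),J(x)\xi\rangle,\qquad \|\nabla\mathcal P\varphi(x)\|\le C_0[\varphi]V(x)^\kappa. \tag{3.1}$$

We need one fact about Wiener space. Let $h$ be deterministic and write $W(h)=\int_0^1\langle h,dW\rangle$. If $F\in C^1(\Omega)$ is bounded and $\mathcal D^hF$ is integrable, then

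$$\mathbf E\,\mathcal D^hF=\mathbf E\bigl[F\,W(h)\bigr]. \tag{3.2}$$

To see this, normalize $\|h\|_{L^2}=1$. The standard Gaussian $W(h)$ is independent of $W-W(h)\int_0^\cdot h$. After conditioning on the latter, (3.2) is integration by parts on the real line.

### 3.2. The gradient estimate

**Theorem 3.1.** *Assume H1–H3. For every $\theta\in(0,1)$ there is a constant $C$ such that*

$$[\mathcal P^n\varphi]\le\theta^n[\varphi]+C\|\varphi\|_\infty\qquad\text{for all }\varphi\in\mathcal C,\ n\in\mathbb N. \tag{3.3}$$

*Proof.* Since $\|\mathcal P\varphi\|_\infty\le\|\varphi\|_\infty$, it suffices to treat $n=1$. Iteration then gives (3.3) with $C/(1-\theta)$ in place of $C$.

Suppose that no constant works. Then there are $\varphi_n\in\mathcal C$ with $[\varphi_n]=1$ and

$$[\mathcal P\varphi_n]>\theta+n\|\varphi_n\|_\infty .$$

The left side is at most $C_0$ by (3.1), so $\|\varphi_n\|_\infty\to0$. Choose points $x_n$ and unit vectors $\xi_n$ with $\langle\nabla\mathcal P\varphi_n(x_n),\xi_n\rangle>\theta V(x_n)$. By (3.1) we have $\theta V(x_n)\le C_0V(x_n)^\kappa$, so the sequence $x_n$ is bounded. Put $G_n=\nabla\varphi_n(\Phi(x_n))$. Then

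$$\mathbf E\langle G_n,J(x_n)\xi_n\rangle>\theta. \tag{3.4}$$

Since $\|G_n\|\le V(\Phi(x_n))$, H1 shows that $G_n$ is bounded in $L^2(\Omega,\mathcal H)$. Passing to a subsequence, we may assume that

$$x_n\rightharpoonup x,\qquad\xi_n\rightharpoonup\xi,\qquad G_n\rightharpoonup G\ \text{ in }L^2(\Omega,\mathcal H).$$

The random vectors $J(x_n)\xi_n$ and $A(x_n)h$ converge pointwise by H2 and are bounded in $L^4$ by H1. Hence they converge *strongly* in $L^2(\Omega,\mathcal H)$. In particular, (3.4) gives

$$\mathbf E\langle G,J(x)\xi\rangle\ge\theta. \tag{3.5}$$

We now show that $G=0$. Fix $h$, and let $\psi$ be a smooth compactly supported function of finitely many values $W_{t_1},\dots,W_{t_r}$. Applying (3.2) to $F=\psi\,\varphi_n(\Phi(x_n))$ gives

$$\mathbf E\bigl[\psi\,\langle G_n,A(x_n)h\rangle\bigr]=\mathbf E\bigl[\varphi_n(\Phi(x_n))\,\bigl(\psi\,W(h)-\mathcal D^h\psi\bigr)\bigr].$$

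The right side tends to zero because $\|\varphi_n\|_\infty\to0$. The left side tends to $\mathbf E[\psi\langle G,A(x)h\rangle]$. As $\psi$ is arbitrary, the integrable random variable $\langle G,A(x)h\rangle$ vanishes almost surely.

Letting $h$ run through a countable dense set, we find that $G$ is almost surely orthogonal to the range of $A(x)$. By H3, $G=0$. This contradicts (3.5). ∎

### 3.3. Uniqueness

**Corollary 3.2.** *Under H1–H4, the operator $\mathcal P$ has at most one invariant probability measure.*

*Proof.* Let $\varphi\in\mathcal C$. By (3.3), the averages $N^{-1}\sum_{n<N}\mathcal P^n\varphi$ are uniformly bounded, and uniformly Lipschitz on every ball. Since $\mathcal H$ is separable, a subsequence converges pointwise to a bounded continuous function $g$. By dominated convergence, $\mathcal Pg=g$ and $\mu(\varphi)=\mu(g)$ for every invariant probability measure $\mu$.

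For such a measure and every $n$,

$$\iint\bigl(g(x')-g(x)\bigr)^2\,\mathcal P^n(x,dx')\,\mu(dx)=2\mu(g^2)-2\mu(g\,\mathcal P^ng)=0 .$$

So for $\mu$-almost every $x$ and all $n$, the function $g$ equals $g(x)$ almost everywhere with respect to $\mathcal P^n(x,\cdot)$. By H4, it takes the value $g(x)$ in every neighbourhood of $0$. Continuity gives $g(x)=g(0)$.

Hence $\mu(\varphi)=g(0)$, a number that does not depend on $\mu$. Since $\mathcal C$ contains the functions $\cos\langle\cdot,\xi\rangle$ and $\sin\langle\cdot,\xi\rangle$, this determines $\mu$. ∎

## 4. Application to the stochastic Navier–Stokes equations

The noise in (2.1) is additive, so the equation can be solved for every continuous path $W$. Let $\Phi(x,W)=w_1$, where $w$ is the solution with $w_0=x$. Then $\mathcal P^n=\mathcal P_n$. Let $J_{s,t}$ be the propagator of the linearized equation

$$\partial_t\rho=\nu\Delta\rho+\tilde B(w_t,\rho).$$

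We need three statements. The first collects standard parabolic facts, which hold for any $\mathcal Z_0$ and are proved in Appendix A.

**Lemma 4.1.**

1. *The map $\Phi:\mathcal H\times\Omega\to\mathcal H$ is well defined and $C^1$, and $\|\Phi(x,0)\|\le e^{-\nu}\|x\|$. The map $s\mapsto J_{s,1}$ is strongly continuous on $[0,1]$, and*
$$J(x)=J_{0,1},\qquad A(x)h=\int_0^1J_{s,1}Qh(s)\,ds .$$
2. *The function $v=w-QW$ belongs to $C^1((0,1],H^\sigma)$ for every $\sigma$. For any $g$ with this regularity, $s\mapsto J_{s,1}g_s$ is $C^1$ on $(0,1)$, and*
$$\frac d{ds}J_{s,1}g_s=J_{s,1}\bigl(\partial_sg_s-\nu\Delta g_s-\tilde B(w_s,g_s)\bigr). \tag{4.1}$$
3. *H2 holds.*
4. *H1 holds with $\kappa=e^{-\nu}$ whenever $\eta\le\nu/(16\mathcal E_0)$. Moreover, $2\nu\,\mathbf E\int_0^T\|w_t\|_1^2\,dt\le\|x\|^2+\mathcal E_0T$ for all $T>0$.*

The second statement, which is [HM06, Proposition 4.4], identifies $\tilde{\mathcal H}$. Let $\mathcal G$ be the subgroup of $\mathbb Z^2$ generated by $\mathcal Z_0$.

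**Proposition 4.2.** *If $\mathcal Z_0$ contains two elements that are neither collinear nor of equal length, then $\mathcal Z_\infty=\mathcal G\setminus\{0\}$. Otherwise $\mathcal Z_\infty=\mathcal Z_0$.*

In both cases, (2.2) shows that the nonlinearity preserves $\tilde{\mathcal H}$. So $\tilde{\mathcal H}$ is invariant, and Lemma 4.1 holds for the restricted equation. The third statement is H3.

**Proposition 4.3.** *For almost every $W$ and every $x\in\tilde{\mathcal H}$, the range of $A(x)$ is dense in $\tilde{\mathcal H}$.*

We first deduce the main results, and then prove the two propositions.

*Proof of Theorem 2.2.* Take $x=0$. By Lemma 4.1(4) and the compactness of $H^1\subset\mathcal H$, the time averages of the laws of $w_t$ are tight. The semigroup is Feller, so the Krylov–Bogoliubov argument gives an invariant measure on $\tilde{\mathcal H}$.

For small $\eta$, assumptions H1–H3 hold on $\tilde{\mathcal H}$ by Lemma 4.1 and Proposition 4.3. To check H4, note that with zero noise $\|w_n\|\le e^{-\nu n}\|x\|$. Since $w_n$ depends continuously on the noise and the Wiener measure has full support, H4 follows.

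Corollary 3.2 now gives uniqueness. Since $[\varphi]\le\|\nabla\varphi\|_\infty$, Theorem 3.1 gives (2.3) for small $\eta$, and hence for all $\eta$. ∎

*Proof of Theorem 2.1.* By A1 there are $a,b\in\mathcal Z_0$ of different lengths. If they are collinear, A2 provides an element of $\mathcal Z_0$ off their common line, and its length differs from $|a|$ or from $|b|$. So the first case of Proposition 4.2 applies, with $\mathcal G=\mathbb Z^2$. Thus $\tilde{\mathcal H}=\mathcal H$, and Theorem 2.2 concludes the proof. ∎

### 4.1. The set $\mathcal Z_\infty$: proof of Proposition 4.2

In the second case no step from $\mathcal Z_0$ is allowed, and there is nothing to prove. So let $a,b\in\mathcal Z_0$ be non-collinear with $|a|>|b|$. By symmetry we may assume $\langle a,b\rangle\ge0$. All steps $a+nb\to a+(n+1)b$ with $n\ge0$ are allowed, so $\mathcal Z_\infty$ is infinite. Clearly $\mathcal Z_\infty\subset\mathcal G\setminus\{0\}$.

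*Far from the origin.* Let $M=\max_{j\in\mathcal Z_0}|j|$. We claim that if $\ell\in\mathcal Z_\infty$, $|\ell|>3M$ and $j\in\mathcal Z_0$, then $\ell+j\in\mathcal Z_\infty$. If $\ell$ and $j$ are not collinear, the direct step is allowed. Otherwise, choose $k\in\mathcal Z_0$ not collinear with $j$ and take the detour

$$\ell\to\ell+k\to\ell+k+j\to\ell+j .$$

Each of these steps starts at a point of length greater than $M$ that is not collinear with its increment. This proves the claim.

Let $\gamma_1,\gamma_2$ be a basis of $\mathcal G$. Each $\pm\gamma_i$ is a finite sum of elements of $\mathcal Z_0$. By the claim, $\ell\pm\gamma_i\in\mathcal Z_\infty$ for all sufficiently long $\ell\in\mathcal Z_\infty$. The set

$$\{n_1\gamma_1+n_2\gamma_2:\ \max(|n_1|,|n_2|)\ge N\}$$

is connected under the moves $\pm\gamma_i$. Its complement in $\mathcal G$ is finite, so it meets $\mathcal Z_\infty$. For large $N$ it is therefore contained in $\mathcal Z_\infty$.

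*Descent* (as in [HM06]). Given $\ell\in\mathcal G\setminus\{0\}$, choose $k\in\mathcal Z_0$ not collinear with $\ell$ and such that $\langle\ell,k\rangle\ge0$. For $n\ge1$, the vector $\ell+nk$ is longer than $k$ and not collinear with it. So the step $\ell+nk\to\ell+(n-1)k$ is allowed. Since $\ell+nk\in\mathcal Z_\infty$ for large $n$, we get $\ell\in\mathcal Z_\infty$. ∎

### 4.2. Dense range: proof of Proposition 4.3

We use the roughness of Brownian paths in the following form. The null set does not depend on the coefficients, so these may depend on the whole path.

**Lemma 4.4.** *Almost every $W$ has the following property. If $a_0$ and $a_k$, $k\in\mathcal Z_0$, are $C^1$ functions from $(0,1)$ to $\mathbb C$ with $a_0+\sum_ka_kW^k\equiv0$, then $a_k\equiv0$ for every $k\in\mathcal Z_0$.*

*Proof.* Fix $t\in(0,1)$ and an open ball $U\subset\mathbb R^m$, and put $X_n=\sqrt n\,(W_{t+1/n}-W_t)$ for large $n$. The events $\{X_n\in U\}$ all have the same positive probability. So infinitely many of them occur with positive probability, and by Blumenthal's zero–one law they do so almost surely. Outside a single null set, therefore, the sequence $X_n$ accumulates at every point of $\mathbb R^m$, for every rational $t$.

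Subtracting the assumed identity at $t$ from the one at $t+1/n$ gives $\sum_ka_k(t)X_n^k=O(n^{-1/2})$. The linear form with coefficients $a_k(t)$ thus vanishes on $\mathbb R^m$. Hence $a_k(t)=0$ for rational $t$, and by continuity for all $t$. ∎

*Proof of Proposition 4.3.* Fix $W$ as in Lemma 4.4, and let $\zeta\in\tilde{\mathcal H}$ be orthogonal to the range of $A(x)$. Define $p_s(g)=\langle\zeta,J_{s,1}g\rangle$, extended complex-linearly in $g$, and let

$$\mathcal N=\{\ell\ne0:\ p_s(e_\ell)=0\text{ for all }s\in(0,1)\}.$$

The formula for $A(x)$ and continuity in $s$ give $p_s(f_k)=0$ for all $s$ and all $k\in\mathcal Z_0$. Since $\mathcal Z_0$ is symmetric, $\mathcal Z_0\subset\mathcal N$.

Let $\ell\in\mathcal N$. We differentiate $p_s(e_\ell)=0$ by means of (4.1). Since $\Delta e_\ell=-|\ell|^2e_\ell$ and $w=v+QW$, we obtain

$$0=p_s\bigl(\tilde B(v_s,e_\ell)\bigr)+\sum_{k\in\mathcal Z_0}q_k\,p_s\bigl(\tilde B(f_k,e_\ell)\bigr)\,W_s^k .$$

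By Lemma 4.1(2), the first term and the coefficients of the $W^k$ are $C^1$ in $s$. Lemma 4.4 then gives $p_s(\tilde B(f_k,e_\ell))\equiv0$ for all $k\in\mathcal Z_0$. Taking linear combinations and using (2.2),

$$c(j,\ell)\,p_s(e_{j+\ell})\equiv0\qquad\text{for all }j\in\mathcal Z_0 .$$

So $\mathcal N$ is closed under allowed steps, and therefore contains $\mathcal Z_\infty$. Letting $s\to1$ shows that $\zeta$ is orthogonal to $e_\ell$ for every $\ell\in\mathcal Z_\infty$. Hence $\zeta=0$. ∎

## 5. Discussion

The constant $C$ in (2.3) comes from a compactness argument, so the proof does not say how it depends on $\nu$ or $Q$. This is the price of dispensing with quantitative bounds on the Malliavin matrix. Those bounds remain necessary for other purposes, such as the smoothness of finite-dimensional densities in [MP06].

Forcing additional modes causes no difficulty. If $\mathcal Z_0$ is not symmetric but $\mathcal Z_0\cap(-\mathcal Z_0)$ satisfies A1 and A2, the induction of Section 4.2 can be run with this smaller set. The conclusion of Theorem 2.1 then still holds.

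## Appendix A. A priori estimates: proof of Lemma 4.1

Let $S_t=e^{\nu t\Delta}$. We have $B(\mathcal Ka,b)=-\operatorname{div}(b\,\mathcal Ka)$, and multiplication maps $H^\sigma\times H^{\sigma+1}$ into $H^{\sigma-1/2}$ for $\sigma\ge0$. For $\sigma=0$, this follows from $H^1\subset L^4$ and $L^{4/3}\subset H^{-1/2}$. Hence $\|\tilde B(a,b)\|_{\sigma-3/2}\le C\|a\|_\sigma\|b\|_\sigma$, and heat smoothing gives

$$\|S_t\tilde B(a,b)\|_{\sigma+\delta}\le Ct^{-3/4-\delta/2}\|a\|_\sigma\|b\|_\sigma,\qquad\sigma\ge0,\quad\delta\in\{0,\tfrac14\}. \tag{A.1}$$

So the expression

$$\mathcal B_s(a,b)_t=\int_s^tS_{t-r}\tilde B(a_r,b_r)\,dr$$

defines a bounded bilinear map on $C([s,1],\mathcal H)$. In the norm $\sup_te^{-\lambda t}\|b_t\|$, the operator $\mathcal B_s(a,\cdot)$ has norm at most $C\lambda^{-1/4}\sup_t\|a_t\|$. Taking $\lambda$ large shows that $I-\mathcal B_s(a,\cdot)$ is invertible, with a bound that depends only on $\sup_t\|a_t\|$. The same weight shows that, for bounded measurable $\beta\ge0$,

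$$\beta(t)\le C\int_s^t(t-r)^{-3/4}\beta(r)\,dr\ \text{ on }(s,1]\quad\Longrightarrow\quad\beta=0\ \text{ on }(s,1]. \tag{A.2}$$

**Points 1 and 2.** The mild form of (2.1) is

$$w_t=S_tx+QW_t+\nu\int_0^tS_{t-r}\Delta QW_r\,dr+\tfrac12\mathcal B_0(w,w)_t. \tag{A.3}$$

The contraction principle gives a local solution, on a time interval that depends only on $\|x\|$ and $\sup|W|$. It is unique by (A.2). Restarting (A.3) at positive times and applying (A.1) with $\delta=1/4$ repeatedly, we find that $w$ is continuous in every $H^\sigma$ for $t>0$. Since $\partial_tv=\nu\Delta w+B(\mathcal Kw,w)$, the function $v$ is $C^1$ in every $H^\sigma$ for $t>0$.

Because $\langle B(\mathcal Kw,v),v\rangle=0$, we have

$$\tfrac12\partial_t\|v\|^2+\nu\|v\|_1^2=\langle\nu\Delta QW+B(\mathcal Kw,QW),v\rangle\le C(1+\|v\|^2),$$

where $C$ depends on $\sup|W|$. So the solution is global, and it is bounded in $C([0,1],\mathcal H)$ when $(x,W)$ is bounded. For $W=0$, the identity gives $\|w_t\|\le e^{-\nu t}\|x\|$.

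Since $I-\mathcal B_0(w,\cdot)$ is invertible, the implicit function theorem applied to (A.3) shows that $(x,W)\mapsto w\in C([0,1],\mathcal H)$ is $C^1$. The propagator is defined by $J_{s,t}\xi=S_{t-s}\xi+\mathcal B_s(w,J_{s,\cdot}\xi)_t$. Its Neumann series converges uniformly, so it is strongly continuous in $(s,t)$.

By Fubini's theorem, the mild solution of the linearized equation with initial value $\xi$ at time $s$ and source $F\in L^1([s,1],\mathcal H)$ is

$$J_{s,t}\xi+\int_s^tJ_{r,t}F_r\,dr .$$

Differentiating (A.3) and taking $F=Qh$ gives the formulas for $J(x)$ and $A(x)$. A function $g$ as in point 2 solves the linearized equation with the continuous source $F=\partial_tg-\nu\Delta g-\tilde B(w,g)$. Thus $g_1=J_{s,1}g_s+\int_s^1J_{r,1}F_r\,dr$, which gives (4.1).

**Point 3.** Fix $W$, let $x_n\rightharpoonup x$, and let $w^n$ and $w$ be the corresponding solutions. They are uniformly bounded, and

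$$w^n_t-w_t=S_t(x_n-x)+\tfrac12\mathcal B_0(w^n+w,\,w^n-w)_t .$$

For $t>0$ the operator $S_t$ is compact, so the first term tends to zero. By (A.1) and Fatou's lemma, $\beta(t)=\limsup_n\|w^n_t-w_t\|$ satisfies the hypothesis of (A.2). Hence $w^n_t\to w_t$ for all $t>0$.

Next let $\xi_n\rightharpoonup\xi$ and $s<1$. The functions $\rho^n_t=J^n_{s,t}\xi_n$ and $\rho_t=J_{s,t}\xi$ are bounded uniformly in $n$ and $s$, and

$$\rho^n_t-\rho_t=S_{t-s}(\xi_n-\xi)+\mathcal B_s(w^n-w,\rho)_t+\mathcal B_s(w^n,\rho^n-\rho)_t .$$

For $t>s$ the first two terms tend to zero, so the same argument gives $J^n_{s,1}\xi_n\to J_{s,1}\xi$. Dominated convergence then gives $A(x_n)h\to A(x)h$.

**Point 4.** The function $\rho_t=J_{s,t}\xi$ is smooth for $t>s$, again by (A.1). We use $\|\mathcal K\rho\|_{L^4}\le C\|\rho\|$, Ladyzhenskaya's inequality $\|\rho\|_{L^4}^2\le C\|\rho\|\|\rho\|_1$, and Young's inequality to get

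$$\begin{aligned}\partial_t\|\rho\|^2+2\nu\|\rho\|_1^2&=2\langle B(\mathcal K\rho,w),\rho\rangle\le C\|w\|_1\|\rho\|^{3/2}\|\rho\|_1^{1/2}\\&\le2\nu\|\rho\|_1^2+C\|w\|_1^{4/3}\|\rho\|^2 .\end{aligned}$$

Since $4/3<2$, Gronwall's lemma bounds $\sup_s\|J_{s,1}\|$ and yields, for every $\varepsilon>0$,

$$1+\|J(x)\|+\|A(x)\|\le C_\varepsilon\exp\Bigl(\varepsilon\int_0^1\|w_t\|_1^2\,dt\Bigr). \tag{A.4}$$

Itô's formula reads

$$d\|w\|^2=(\mathcal E_0-2\nu\|w\|_1^2)\,dt+2\langle w,Q\,dW\rangle .$$

After localization, taking expectations gives the second assertion of point 4.

For the first, put $\alpha_t=4\eta e^{\nu(t-1)}$ and $M_t=2\int_0^t\alpha_r\langle w_r,Q\,dW_r\rangle$. Since $\|w\|\le\|w\|_1$ and $\eta\le\nu/(16\mathcal E_0)$, we have on $[0,1]$

$$d(\alpha\|w\|^2)\le\alpha(\mathcal E_0-\nu\|w\|_1^2)\,dt+dM,\qquad \tfrac12\,d\langle M\rangle\le2\alpha^2\mathcal E_0\|w\|^2\,dt\le\tfrac\nu2\,\alpha\|w\|_1^2\,dt .$$

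Integrating, we obtain

$$4\eta\|w_1\|^2+2\nu\eta e^{-\nu}\int_0^1\|w_t\|_1^2\,dt\le4\eta e^{-\nu}\|x\|^2+4\eta\mathcal E_0+M_1-\tfrac12\langle M\rangle_1 .$$

Now exponentiate and use $\mathbf E\exp(M_1-\frac12\langle M\rangle_1)\le1$. Together with (A.4) for $\varepsilon=\nu\eta e^{-\nu}/2$, this gives H1 with $\kappa=e^{-\nu}$. ∎
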